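\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry,mathrsfs,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
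\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathscr X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\Kb}{\mathrm K^b}
\newcommand{\stt}{\mathrm{s}\tau\text{-}\mathrm{tilt}\,}

\begin{document}

\title{Completions of relative rigid subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R$ be a rigid subcategory of a triangulated category and $\X$ a two-term $\R[1]$-rigid subcategory. We determine all two-term weak $\R[1]$-cluster tilting subcategories containing $\X$, with no approximation, Krull--Schmidt or corank hypothesis. They correspond to the two-term silting subcategories over a universal localization of $\R$ whose torsion classes lie in an explicit interval, and every interval occurs. Consequently an almost complete $\X$ has one or two completions, and it has two if and only if it is $\R[1]$-functorially finite. For Hom-finite Krull--Schmidt categories we classify the finite posets of completions in each finite corank, and we show that finite corank implies $\R[1]$-functorial finiteness when $\R$ is locally bounded.
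\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A basic problem of tilting theory is to find all the ways of completing a rigid object. An almost complete tilting module over a hereditary algebra has one or two complements \cite{HU}. The number is always two for cluster tilting objects \cite{BMRRT,IYo}, and also for support $\tau$-tilting pairs and two-term silting complexes over a finite dimensional algebra \cite{AIR}. Iyama, J{\o}rgensen and Yang \cite{IJY} extended $\tau$-tilting theory to functor categories. Relative cluster tilting theory \cite{YZ,YZZ,ZhZ} treats these situations together. One fixes a rigid subcategory $\R$ of a triangulated category $\C$ and studies the two-term $\R[1]$-rigid subcategories $\X\subseteq\R*\R[1]$. We call any two-term weak $\R[1]$-cluster tilting subcategory containing $\X$ a \emph{completion} of $\X$. The completions form a poset $\Comp\X$.

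Two completions can be built from approximations. Consider the conditions
\begin{itemize}
\item[(L)] every object of $\R$ has a left $\X$-approximation;
\item[(R)] every object of $\R[1]$ has a right $\X$-approximation.
\end{itemize}
Under (L), adding the cones of these approximations to $\X$ gives the co-Bongartz completion $\M_\X$. Under (R), adding the cocones gives the Bongartz completion $\N_\X$; see \cite{ZhZ,LPZ}. If both conditions hold, $\X$ is called \emph{$\R[1]$-functorially finite}. For Krull--Schmidt $\C$, Liu, Pan and Zhou \cite[Theorem 4.4]{LPZ} proved the following: if $\X$ is $\R[1]$-functorially finite and can be completed by one new indecomposable object, then it has exactly two completions, namely $\M_\X$ and $\N_\X$. Gorsky, Nakaoka and Palu \cite{GNP} have a mutation theorem of this kind for $0$-Auslander extriangulated categories.

When more objects are missing, completions are studied by reduction. This was done by Aihara--Iyama \cite{AI}, Jasso \cite{J} and Iyama--Yang \cite{IYa}, and in $0$-Auslander categories by Pan--Zhu \cite{PZ} and B{\o}rve \cite{B}. These bijections assume that suitable approximations or Bongartz completions exist. Without approximations, completions can disappear. For two-term silting complexes over a ring, in the Krull--Schmidt case, Kimura \cite[Lemma 2.10, Theorem 1.3, Example 2.13]{K} showed that an almost complete complex has at most two completions, that two distinct ones are the Bongartz and co-Bongartz completions, and that there may be only one. Kaipel, Labardini-Fragoso and Terland \cite{KLT} studied the failure of mutation over complete path algebras. Fei, Haerizadeh and Yurikusa \cite{FHY} gave numerical criteria for the existence of a completion, and of a second complement, over completed basic algebras.

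We describe $\Comp\X$ for every $\X$, in every essentially small triangulated category. Let $\B$ be the additive category obtained from $\R$ by inverting the morphisms whose cones lie in $\X$. In Definition \ref{FG} we construct a right $\B$-module $F_\X$ and a left $\B$-module $G_\X$, which vanish exactly when (L) and (R), respectively, hold. A morphism $f$ of $\B$, viewed as a two-term complex, is \emph{admissible} if $F_\X(f)$ and $G_\X(f)$ are surjective. Our first main result says that these two modules are the only obstructions to reduction.

\begin{thm}\label{A}{\rm (see Theorem \ref{main} and Corollary \ref{convex} for details)}
Let $\X$ be any two-term $\R[1]$-rigid subcategory. The two-term $\R[1]$-rigid subcategories containing $\X$ correspond bijectively to the two-term presilting subcategories of $\Kb(\B)$ that consist of admissible complexes. This induces an isomorphism of posets
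\[
\Comp\X\;\cong\;\{\Ss\subseteq\Kb(\B)\text{ two-term silting}\mid F_\X\in\Gen H^0\Ss,\ \Hom(H^0\Ss,G_\X^+)=0\},
\]
where $G_\X^+=\Hom_{\mathbb Z}(G_\X,\mathbb Q/\mathbb Z)$. All two-term silting subcategories appear on the right if and only if $\X$ is $\R[1]$-functorially finite.
\end{thm}

Thus the completions are cut out by an interval of torsion classes of $\Mod\B$. The second main result shows that there is no further constraint.

\begin{thm}{\rm (see Theorem \ref{real} and Corollary \ref{allint} for details)}
Let $\PP$ be a small additive category and $\mathcal G_1,\mathcal G_2$ torsion classes of $\Mod\PP$. There are $\C,\R,\X$ with $\B\simeq\PP$ such that the completions of $\X$ correspond precisely to the two-term silting subcategories $\Ss$ with $\mathcal G_1\subseteq\Gen H^0\Ss\subseteq\mathcal G_2$.
\end{thm}

When one object is missing, Theorem \ref{A} gives the theorem of Liu, Pan and Zhou together with its converse. It also extends Kimura's results from rings to arbitrary pairs $(\C,\R)$. In a Krull--Schmidt category, the locality assumption below holds for every indecomposable $W\notin\X$.

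\begin{thm}{\rm (see Theorem \ref{one} for details)}
Suppose that $\add(\X\cup\{W\})$ is a completion of $\X$ and that $\End_\C(W)/[\X]$ is local. Then {\rm(L)} or {\rm(R)} holds. If both hold, $\X$ has exactly two completions, and otherwise it has exactly one. No other two-term $\R[1]$-rigid subcategory properly contains $\X$.
\end{thm}

Say that $\X$ has \emph{corank $n$} if it can be completed by exactly $n$ new indecomposable objects. Write $\stt\Gamma$ for the poset of support $\tau$-tilting modules over an algebra $\Gamma$. Our last main result replaces ``one or two'' in higher corank, and gives a class of categories in which the approximation hypothesis of \cite{LPZ} is redundant.

\begin{thm}{\rm (see Theorems \ref{finite} and \ref{lb} for details)}
Consider Hom-finite Krull--Schmidt triangulated categories over a field $k$.
\begin{itemize}
\item[\rm(1)] A finite poset is isomorphic to $\Comp\X$ for some $\X$ of corank $n$ if and only if it is isomorphic to an interval of $\stt\Gamma$ for some finite dimensional $k$-algebra $\Gamma$ with $n$ simple modules.
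\item[\rm(2)] If $\R$ is locally bounded, every $\X$ of finite corank is $\R[1]$-functorially finite. In particular, every $\X$ of corank one then has exactly two completions.
\end{itemize}
\end{thm}

Section 2 collects facts on presentations and traces. Section 3 studies $\B$ and constructs $F_\X$ and $G_\X$. The classification and its converse are proved in Section 4. Sections 5 and 6 treat corank one and finite corank, and Section 7 contains examples.

We use the following conventions. Categories are essentially small, and we pass to a skeleton when a set is needed. Subcategories are full and closed under isomorphisms. Throughout, $\C$ is a triangulated category, $\R$ is an additive subcategory with $\Hom_\C(\R,\R[1])=0$, and $\A=\R*\R[1]$ is the subcategory of cones of morphisms of $\R$. For $\U\subseteq\A$, we write $\add\U$ for the objects \emph{of $\A$} that are summands of finite direct sums of objects of $\U$. If $\C$ is Krull--Schmidt and $\R$ is closed under summands, then so is $\A$ \cite[Proposition 2.1]{IYo}, and $\add$ has its usual meaning. The ideal of morphisms factoring through $\U$ is denoted by $[\U]$.

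\section{Preliminaries}

For $A,A'\in\A$, put $\E(A,A')=[\R[1]](A,A'[1])$. For $\X\subseteq\A$, put
\[\Z_\X=\{A\in\A\mid \E(A,\X)=0=\E(\X,A)\}.\]

\begin{defn}[\cite{ZhZ}]
A subcategory $\X=\add\X$ of $\A$ is \emph{two-term $\R[1]$-rigid} if $\E(\X,\X)=0$. It is \emph{two-term weak $\R[1]$-cluster tilting} if $\X=\Z_\X$ and $\R\subseteq\X[-1]*\X$. For two subcategories of the latter kind, we write $\U\geq\V$ if $\E(\U,\V)=0$.
\end{defn}

A \emph{presentation} of $A\in\A$ is a morphism $d$ of $\R$ that occurs in a triangle
\begin{equation}\label{pres}
R_1\xrightarrow{d}R_0\xrightarrow{p}A\xrightarrow{q}R_1[1].
\end{equation}
We also regard $d$ as a complex in degrees $-1$ and $0$. Since $\R$ is rigid, all morphisms from $\R$ to $A$ factor through $p$, and all morphisms from $A$ to $\R[1]$ factor through $q$.

Right and left $\R$-modules are, respectively, contravariant and covariant additive functors to abelian groups. The right modules form the category $\Mod\R$, and $\Gen$ denotes closure under arbitrary direct sums and quotients. The object $A$ gives a right and a left module
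\[
\HH A=\Hom_\C(-,A)|_\R=\Cok\R(-,d),\qquad \HH'A=\Hom_\C(A,-[1])|_\R=\Cok\R(d,-).
\]
For $M\in\Mod\R$, the map $M(d)\colon M(R_0)\to M(R_1)$ has kernel $\Hom(\HH A,M)$. We denote its cokernel by $e(d,M)$. The functor $e(d,-)$ is right exact and commutes with direct sums and products.

\begin{rem}
The setting is self-dual. Passing from $(\C,\R)$ to $(\C^{\rm op},\R[1])$ preserves $\A$ and both classes of subcategories defined above. It exchanges the arguments of $\E$, and it exchanges $p$ with $q$, $\HH$ with $\HH'$, and (L) with (R). Up to shift and sign, presentations are the same morphisms read in $\R^{\rm op}$.
\end{rem}

The next lemma is known in various settings; compare \cite[Proposition 6.2]{IYo}, \cite[Lemma 2.10]{LPZ} and \cite{Y}.

\begin{lem}\label{basic}
Let $d,d'$ be presentations of $A,A'\in\A$.
\begin{itemize}
\item[\rm(1)] The functor $\HH\colon\A\to\Mod\R$ is full.
\item[\rm(2)] $\E(A,A')\cong e(d,\HH A')$, naturally in $A'$.
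\item[\rm(3)] If $A$ is a summand of (resp.\ isomorphic to) $A'$, then $d$ is a summand of (resp.\ isomorphic to) $d'$ in $\Kb(\R)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) A homomorphism $\HH A\to\HH A'$ is given by a morphism $x\colon R_0\to A'$ with $xd=0$. Such an $x$ factors through $p$.

(2) The elements of $\E(A,A')$ are the morphisms $x[1]q$ with $x\colon R_1\to A'$, and $x[1]q=0$ if and only if $x$ factors through $d$.

(3) Every $a\colon A\to A'$ extends to a morphism of triangles $(a_1,a_0,a)$. We call the chain map $(a_1,a_0)$ a lift of $a$. Consider a lift of the zero endomorphism of $A$. From $pa_0=0$ and $a_1[1]q=0$ we get $a_0=dh$ and $a_1=h'd$. Put $c=h'-h$. Then $dcd=0$, and the lift is homotopic to $(cd,0)$, whose square is zero. So every lift of $1_A$ is invertible in $\Kb(\R)$. Now lift a section and a retraction, or two inverse isomorphisms.
\end{proof}

From now on, $\X$ is a two-term $\R[1]$-rigid subcategory and $\Sigma_\X$ is the set of all presentations of its objects. Put
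\begin{align*}
\D_\X&=\{M\in\Mod\R\mid M(s)\text{ is surjective for all }s\in\Sigma_\X\},\\
\W_\X&=\{M\in\Mod\R\mid M(s)\text{ is bijective for all }s\in\Sigma_\X\}.
\end{align*}
Let $\D'_\X$ be the analogue of $\D_\X$ for left modules. Let $tM$ be the sum of the images of all homomorphisms $\HH X\to M$ with $X\in\X$, and put $\overline M=M/tM$. For left modules we use the same notation, with $\HH'$ in place of $\HH$. By Lemma \ref{basic}(1) and its dual, in \eqref{pres} we have
\begin{equation}\label{pq}
\overline{\HH A}=0\iff p\in[\X],\qquad\qquad \overline{\HH'A}=0\iff q\in[\X].
\end{equation}
This use of the trace comes from the theory of partial silting modules \cite[Section 3]{AMV}.

\begin{lem}\label{trace}
Let $M\in\Mod\R$.
\begin{itemize}
\item[\rm(1)] If $d$ presents $A$ and $\E(A,\X)=0$, then $e(d,M)\cong e(d,\overline M)$, and the map $\Hom(\HH A,M)\to\Hom(\HH A,\overline M)$ is surjective.
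\item[\rm(2)] If $M\in\D_\X$, then $\overline M\in\W_\X$, and $\Hom(\overline M,N)\cong\Hom(M,N)$ for all $N\in\W_\X$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Since $tM\in\Gen\HH\X$, Lemma \ref{basic}(2) gives $e(d,tM)=0$. The claims follow from the exact sequence given by the snake lemma,
\[\Hom(\HH A,M)\to\Hom(\HH A,\overline M)\to e(d,tM)\to e(d,M)\to e(d,\overline M)\to0.\]

(2) For $A\in\X$, the first map in this sequence is both zero and surjective, and $e(d,M)=0$. So $\overline M(d)$ is bijective. Every homomorphism $M\to N$ kills $tM$, since $\Hom(\HH\X,N)=0$.
\end{proof}

\section{Localizations at relative rigid subcategories}

Let $L\colon\R\to\B=\B_\X$ be the universal additive functor inverting $\Sigma_\X$. Thus $\B$ has the same objects as $\R$, and its morphisms are generated under sums and composition by those of $\R$ and the inverses of those in $\Sigma_\X$. We do not pass to the idempotent completion. Restriction along $L$ identifies $\Mod\B$ with the full subcategory $\W_\X$ of $\Mod\R$. By Yoneda's lemma, $Ld$ is invertible if and only if $M(d)$ is bijective for all $M\in\W_\X$.

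The first lemma is Cramer's rule for universal localizations; see \cite[Chapter 4]{S}.

\begin{lem}\label{cramer}
Every morphism $f$ of $\B$ is isomorphic in $\Kb(\B)$ to $Ld$ for some morphism $d$ of $\R$.
\end{lem}

\begin{proof}
We suppress $L$. Consider the morphisms $as^{-1}b$, where $a,s,b$ are in $\R$ and $s$ becomes invertible in $\B$. They include the generators of $\B$, and
\begin{align*}
as^{-1}b+a's'^{-1}b'&=\begin{pmatrix}a&a'\end{pmatrix}\begin{pmatrix}s&0\\0&s'\end{pmatrix}^{-1}\begin{pmatrix}b\\b'\end{pmatrix},\\
a's'^{-1}b'\,as^{-1}b&=\begin{pmatrix}0&a'\end{pmatrix}\begin{pmatrix}s&0\\-b'a&s'\end{pmatrix}^{-1}\begin{pmatrix}b\\0\end{pmatrix}.
\end{align*}
Hence $f=as^{-1}b$ for some $a,s,b$. Row and column operations over $\B$ transform $d=\left(\begin{smallmatrix}s&b\\-a&0\end{smallmatrix}\right)$ into $s\oplus f$, and the complex $s$ is contractible over $\B$.
\end{proof}

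The next lemma is an analogue of the comparison of morphism spaces in silting reduction \cite{IYa}.

\begin{lem}\label{ext}
Let $d,d'$ be presentations of $A,A'$, and assume $\E(\X,A')=0$. Then $\Cok\B(-,Ld')\cong\overline{\HH A'}$. If also $\E(A,\X)=0$, then
\[\E(A,A')\cong\Hom_{\Kb(\B)}(Ld,Ld'[1]).\]
\end{lem}

\begin{proof}
We have $\HH A'\in\D_\X$. By Lemma \ref{trace}(2), both $\overline{\HH A'}$ and $\Cok\B(-,Ld')$ represent the functor $N\mapsto\Ker N(d')$ on $\W_\X$, so they are isomorphic. If $\E(A,\X)=0$, then Lemmas \ref{basic}(2) and \ref{trace}(1) give
\[\E(A,A')\cong e(d,\HH A')\cong e(d,\overline{\HH A'})\cong e(d,\Cok\B(-,Ld')).\]
The last group is the group of chain maps $Ld\to Ld'[1]$ modulo homotopy.
\end{proof}

\begin{lem}\label{key}
Let $A\in\Z_\X$ have a presentation $d$ such that $Ld$ is invertible. Then $A\in\X$.
\end{lem}

\begin{proof}
By Lemma \ref{ext} and its dual, $\overline{\HH A}=0$ and $\overline{\HH'A}=0$. By \eqref{pq}, we can write $p=fp'$ and $q=q'g$, where $f\colon X\to A$, $g\colon A\to X'$ and $X,X'\in\X$. Take a triangle
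\[X\xrightarrow{f}A\xrightarrow{\delta}C\xrightarrow{\varepsilon}X[1].\]
Since $\delta p=0$, we have $\delta=\delta'q$ for some $\delta'\colon R_1[1]\to C$. Now $\varepsilon\delta'q'\in\E(X',X)=0$, so $\delta'q'=\delta h$ for some $h\colon X'\to A$. Then $\delta=\delta'q'g=\delta hg$, and $1_A-hg$ factors through $f$. Therefore $A$ is a summand of $X\oplus X'$.
\end{proof}

We now decide which complexes over $\B$ come from $\Z_\X$. The construction adapts the classical idea of testing finite generation on direct products \cite{L}.

\begin{defn}\label{FG}
Let $x\colon R\to X_x$ run through all morphisms from objects of $\R$ to objects of $\X$. Let $y\colon X_y\to R[1]$ run through all morphisms from objects of $\X$ to objects of $\R[1]$. Put
\[\Pi=\prod_x\HH X_x,\qquad F_\X=\overline\Pi,\qquad \Pi'=\prod_y\HH'X_y,\qquad G_\X=\overline{\Pi'}.\]
Since $\Pi\in\D_\X$, Lemma \ref{trace}(2) shows that $F_\X$ is a right $\B$-module. Dually, $G_\X$ is a left $\B$-module. A two-term complex $f$ over $\B$ is \emph{admissible} if $F_\X(f)$ and $G_\X(f)$ are surjective. This depends only on its isomorphism class in $\Kb(\B)$. A subcategory is admissible if all its objects are.
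\end{defn}

\begin{lem}\label{fg}
For a morphism $d\colon R_1\to R_0$ of $\R$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $F_\X(d)$ is surjective.
\item[\rm(b)] There is $u\colon R_1\to X_0$ with $X_0\in\X$ such that every morphism $R_1\to X$ with $X\in\X$ has the form $yd+zu$.
\end{itemize}
In particular, $F_\X=0$ if and only if {\rm(L)} holds. Dually, $G_\X=0$ if and only if {\rm(R)} holds.
\end{lem}

\begin{proof}
Condition (a) says that $\Pi(R_1)=\Pi(R_0)d+(t\Pi)(R_1)$. Since $\X$ is additive and $\HH$ is full, the elements of $(t\Pi)(R_1)$ are exactly the families $(z_xu)_x$, where $u\colon R_1\to X_0$ is a single morphism with $X_0\in\X$, and $z_x\colon X_0\to X_x$. So (b) implies (a), component by component. Conversely, apply (a) to the family whose $x$-component is $x$ if $x$ has domain $R_1$, and is zero otherwise. This gives (b). For the last assertion, take $R_0=0$.
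\end{proof}

\begin{prop}\label{lift}
A two-term complex over $\B$ is admissible if and only if it is isomorphic in $\Kb(\B)$ to $Ld$ for a presentation $d$ of an object of $\Z_\X$.
\end{prop}

\begin{proof}
If $d$ presents an object of $\Z_\X$, then Lemma \ref{fg}(b) and its dual hold with $X_0=0$. Hence $Ld$ is admissible.

Conversely, by Lemma \ref{cramer} we may start from an admissible complex $Ld$, with $d\colon R_1\to R_0$ in $\R$. Choose $u\colon R_1\to X_0$ as in Lemma \ref{fg}(b). Take a triangle $Q_1\xrightarrow{s}Q_0\xrightarrow{p_0}X_0\to Q_1[1]$ with $s\in\Sigma_\X$, write $u=p_0u'$, and put
\begin{equation}\label{dprime}
d'=\begin{pmatrix}d&0\\u'&s\end{pmatrix}\colon R_1\oplus Q_1\to R_0\oplus Q_0.
\end{equation}
Since $Ls$ is invertible, $Ld'\cong Ld$ in $\Kb(\B)$. We claim that $e(d',\HH X)=0$ for all $X\in\X$. Let $(x,x')\colon R_1\oplus Q_1\to X$ be given. As $\E(X_0,X)=0$, we have $x'=y's$ for some $y'$. By the choice of $u$, we have $x-y'u'=yd+zu$ for some $y,z$. Then $(x,x')=(y,\,y'+zp_0)\,d'$, which proves the claim.

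The complex $Ld'$ is still admissible. The dual construction, applied to $d'$, gives a morphism $d''=\left(\begin{smallmatrix}d'&v\\0&s'\end{smallmatrix}\right)$ with $s'\in\Sigma_\X$, such that $Ld''\cong Ld'$ and the cone $A$ of $d''$ satisfies $\E(\X,A)=0$. For $X\in\X$, the map $(\HH X)(d'')$ is triangular with surjective diagonal entries, so it is surjective. Thus $\E(A,\X)=0$ as well.
\end{proof}

\begin{lem}\label{cone}
Let $R\xrightarrow{u}X_0\to V\to R[1]$ be a triangle with $R\in\R$ and $X_0\in\X$. Then $V$ has a presentation $d'$ with $Ld'\cong R[1]$ in $\Kb(\B)$. If $u$ is a left $\X$-approximation, then $V\in\Z_\X$.
\end{lem}

\begin{proof}
Form $d'=(u',s)\colon R\oplus Q_1\to Q_0$ as in \eqref{dprime}, with $d=(R\to0)$. Then $Ld'\cong R[1]$. The octahedral axiom for $Q_1\to R\oplus Q_1\to Q_0$ shows that $d'$ presents $V$. Since $\HH V$ is a quotient of $\HH X_0$, we have $\E(\X,V)=0$. If $u$ is a left $\X$-approximation, the claim following \eqref{dprime} gives $\E(V,\X)=0$.
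\end{proof}

For Krull--Schmidt $\C$, the equivalence of (1) and (2) below is part of \cite[Lemma 2.15]{LPZ}.

\begin{prop}\label{crit}
The following are equivalent.
\begin{itemize}
\item[\rm(1)] $\X$ is two-term weak $\R[1]$-cluster tilting.
\item[\rm(2)] $\R\subseteq\X[-1]*\X$.
\item[\rm(3)] $\W_\X=0$, that is, $\B=0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) implies (2) by definition. If (2) holds, then for each $R\in\R$ we can take $V\in\X$ in Lemma \ref{cone}. So $R$ vanishes in $\B$, and (3) holds. Assume (3). Then $\Z_\X=\X$ by Lemma \ref{key}. Moreover $F_\X=0$, so every $R\in\R$ has a left $\X$-approximation. Its cone lies in $\Z_\X=\X$ by Lemma \ref{cone}. This proves (1).
\end{proof}

\begin{cor}\label{order}
Let $\U,\V$ be two-term weak $\R[1]$-cluster tilting. Then $\D_\U=\Gen\HH\U$, this is a torsion class, and
\[\U\geq\V\iff\D_\U\supseteq\D_\V\iff\D'_\U\subseteq\D'_\V.\]
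In particular, $\geq$ is a partial order.
\end{cor}

\begin{proof}
The class $\D_\U$ contains $\HH\U$ and is closed under sums, quotients and extensions. Since $\W_\U=0$, Lemma \ref{trace}(2) gives $\D_\U\subseteq\Gen\HH\U$. The equivalences follow from Lemma \ref{basic}(2) and duality. Antisymmetry follows from $\U=\Z_\U$ and $\V=\Z_\V$.
\end{proof}

\begin{rem}\label{silt}
All of the above applies to the pair $(\Kb(\PP),\PP)$ for any additive category $\PP$. Here $\A$ consists of the two-term complexes, $\HH=H^0$ and $\E=\Hom(-,-[1])$. So the two-term $\PP[1]$-rigid subcategories are the two-term presilting subcategories. Such a subcategory $\Ss$ is two-term weak $\PP[1]$-cluster tilting if and only if it is silting, that is, generates $\Kb(\PP)$ as a thick subcategory. Indeed, condition (2) of Proposition \ref{crit} implies generation. Generation implies (3), because the complexes that a given module sends to acyclic complexes form a thick subcategory. The greatest and least two-term silting subcategories are $\add\PP$ and $\add\PP[1]$. They consist of the split monomorphisms and the split epimorphisms of $\PP$, respectively.
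\end{rem}

\section{Completions of relative rigid subcategories}

We can now prove the classification.

\begin{thm}\label{main}
Let $\X$ be a two-term $\R[1]$-rigid subcategory. The assignments
\[
\Phi(\U)=\add\{Ld\mid d\in\Sigma_\U\},\qquad
\Psi(\Ss)=\{A\in\Z_\X\mid Ld\in\Ss\text{ for a presentation }d\text{ of }A\}
\]
are mutually inverse, inclusion preserving bijections between
\begin{itemize}
\item[\rm(a)] the two-term $\R[1]$-rigid subcategories $\U$ containing $\X$, and
\item[\rm(b)] the admissible two-term presilting subcategories $\Ss$ of $\Kb(\B)$.
\end{itemize}
They restrict to an isomorphism of posets between $\Comp\X$ and the admissible two-term silting subcategories of $\Kb(\B)$.
\end{thm}

\begin{proof}
Let $\U$ be as in (a). Then $\U\subseteq\Z_\X$. So $\Phi(\U)$ is presilting by Lemma \ref{ext}, and admissible by Proposition \ref{lift}. Under the identification $\Mod\B=\W_\X$, the definitions give
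\begin{equation}\label{WW}
\W_{\Phi(\U)}=\W_\U.
\end{equation}

Let $\Ss$ be as in (b). By Lemma \ref{basic}(3), the condition defining $\Psi(\Ss)$ does not depend on the presentation, and $\Psi(\Ss)=\add\Psi(\Ss)$. This subcategory contains $\X$, since $Ls\cong0$ for $s\in\Sigma_\X$. It is two-term $\R[1]$-rigid by Lemma \ref{ext}. Proposition \ref{lift} gives $\Phi\Psi(\Ss)=\Ss$.

Clearly $\U\subseteq\Psi\Phi(\U)$. Let $A\in\Psi\Phi(\U)$ have presentation $d$. As $\Psi\Phi(\U)$ is two-term $\R[1]$-rigid, $A\in\Z_\U$. By \eqref{WW}, $M(d)$ is bijective for all $M\in\W_\U$, so $d$ becomes invertible in $\B_\U$. Lemma \ref{key}, applied to $\U$, shows that $A\in\U$. Hence $\Psi\Phi(\U)=\U$.

By \eqref{WW}, Proposition \ref{crit} and Remark \ref{silt}, $\U$ is a completion if and only if $\Phi(\U)$ is silting. By Lemma \ref{ext}, $\U\geq\V$ if and only if $\Phi(\U)\geq\Phi(\V)$.
\end{proof}

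\begin{cor}\label{convex}
Let $\X$ be a two-term $\R[1]$-rigid subcategory.
\begin{itemize}
\item[\rm(1)] A two-term silting subcategory $\Ss$ of $\Kb(\B)$ is admissible if and only if $F_\X\in\Gen H^0\Ss$ and $\Hom(H^0\Ss,G_\X^+)=0$.
\item[\rm(2)] If $\Ss_1\leq\Ss\leq\Ss_2$ and $\Ss_1,\Ss_2$ are admissible, then so is $\Ss$.
\item[\rm(3)] $\add\B[1]$ is admissible if and only if {\rm(L)} holds, and then $\M_\X=\Psi(\add\B[1])$ is the least completion. Dually, $\add\B$ is admissible if and only if {\rm(R)} holds, and then $\N_\X=\Psi(\add\B)$ is the greatest completion.
\item[\rm(4)] All two-term silting subcategories of $\Kb(\B)$ are admissible if and only if $\X$ is $\R[1]$-functorially finite.
\end{itemize}
\end{cor}

\begin{proof}
Admissibility of $\Ss$ means that $F_\X\in\D_\Ss$ and $G_\X\in\D'_\Ss$. The map $G_\X(f)$ is surjective if and only if $\Ker G_\X^+(f)=\Hom(H^0f,G_\X^+)$ is zero. So (1) and (2) follow from Corollary \ref{order}.

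The complex $R\to0$ is admissible if and only if $F_\X(R)=0$. With Lemma \ref{fg}, this gives the first equivalence in (3). Under (L), Lemma \ref{cone} shows that $\M_\X\subseteq\Psi(\add\B[1])$ and $\Phi(\M_\X)=\add\B[1]$, so the inclusion is an equality. Finally, (4) follows from (3) and Lemma \ref{fg}.
\end{proof}

The ``if'' part of (4) is the familiar reduction theorem; compare \cite{J,PZ,B}. For $\X=0$ we have $\B=\R$, and Theorem \ref{main} compares $\A$ with the two-term complexes over $\R$, as in \cite{IJY,ZhZ,Y}.

We next show that the two obstructions can be prescribed freely.

\begin{thm}\label{real}
Let $\PP$ be a small additive category, $F$ a right $\PP$-module and $G$ a left $\PP$-module. There are $\C,\R,\X$ and an equivalence $\PP\simeq\B$ under which a morphism $d$ of $\PP$ is admissible if and only if $F(d)$ and $G(d)$ are surjective.

If $\PP=\proj\Gamma$ for a finite dimensional $k$-algebra $\Gamma$, and $F,G$ are finite dimensional, then $\C$ can be chosen Hom-finite and Krull--Schmidt, with $\R$ closed under summands.
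\end{thm}

\begin{proof}
Adjoin to $\PP$ objects $a_i,b_i$ for $i\in\mathbb N$, with
\[\Hom(P,a_i)=F(P),\qquad\Hom(b_i,P)=G(P),\qquad\End(a_i)=\End(b_i)=\mathbb Z\]
for $P\in\PP$. All other new morphism groups are zero. Composition is given by the module structures, and all composites $b_i\to P\to a_j$ vanish. Let $\R$ be the additive hull of this category. Put $\C=\Kb(\R)$ and $\X=\add\{a_i,b_i[1]\mid i\in\mathbb N\}$. Then $\X$ is two-term $\R[1]$-rigid, because $\Hom(b_i,a_j)=0$.

By Lemma \ref{basic}(3), an additive functor inverts $\Sigma_\X$ if and only if it kills all $a_i$ and $b_i$. No nonzero morphism of $\PP$ factors through a sum of these objects. Hence $\PP\to\B$ is an equivalence.

Let $d$ be a morphism of $\PP$. We have $\HH a_i|_\PP=F$ and $\HH(b_i[1])=0$. If $F(d)$ is surjective, then Lemma \ref{fg}(b) holds with $X_0=0$. Conversely, suppose that it holds with some $X_0$. For large $i$ we have $\Hom_\C(X_0,a_i)=0$, and taking $X=a_i$ shows that $F(d)$ is surjective. So $F_\X(d)$ is surjective if and only if $F(d)$ is. The argument for $G$ is dual.

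For the last assertion, use $k$ in place of $\mathbb Z$. Then $\R$ is Hom-finite and Krull--Schmidt, and hence so is $\Kb(\R)$.
\end{proof}

\begin{cor}\label{allint}
Given torsion classes $\mathcal G_1,\mathcal G_2$ of $\Mod\PP$, one can choose $F$ and $G$ so that a two-term silting subcategory $\Ss$ is admissible if and only if $\mathcal G_1\subseteq\Gen H^0\Ss\subseteq\mathcal G_2$.
\end{cor}

\begin{proof}
For each morphism $d$ of $\PP$, choose a module $M\in\mathcal G_1$ with $e(d,M)\neq0$ if there is one. Let $F$ be the direct sum of the chosen modules. Then $F\in\D_\Ss$ if and only if $\mathcal G_1\subseteq\D_\Ss=\Gen H^0\Ss$. Let $N$ be the direct sum, over all $d$, of the torsion-free parts of the modules $H^0d$ with respect to $\mathcal G_2$. Put $G=N^+$. Then $G(d)$ is surjective if and only if $\Hom(H^0d,N)=0$, which holds if and only if $H^0d\in\mathcal G_2$.
\end{proof}

\section{Almost complete subcategories}

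Unlike \cite[Definition 4.1]{LPZ}, the following definition involves no approximation condition.

\begin{defn}\label{almost}
We call $\X$ \emph{almost complete} if it has a completion $\T=\add(\X\cup\{W\})$ such that the ring $\Gamma=\End_\C(W)/[\X]$ is local. In particular $\Gamma\neq0$, so $W\notin\X$.
\end{defn}

\begin{lem}\label{local}
Let $v\colon P\to P'$ be a homomorphism of finitely generated projective modules over a local ring. If every homomorphism $P\to P'$ has the form $va+bv$, then $v$ is a split monomorphism or a split epimorphism.
\end{lem}

\begin{proof}
The reduction $v_0$ of $v$ modulo the radical has the same property, and it is a linear map over a division ring. Every map $v_0a+bv_0$ induces zero from $\Ker v_0$ to $\Cok v_0$, so one of these spaces vanishes. Lift a one-sided inverse of $v_0$. Its composite with $v$ is the identity modulo the radical, hence invertible.
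\end{proof}

The first computation in the next proof is the one used for \cite[Lemma 2.14]{LPZ}.

\begin{lem}\label{side}
Let $\X,W,\T,\Gamma$ be as in Definition \ref{almost}, and let \eqref{pres} be a triangle for $A=W$.
\begin{itemize}
\item[\rm(1)] $\overline{\HH W}=0$ or $\overline{\HH'W}=0$.
\item[\rm(2)] If $\overline{\HH'W}=0$, then $Y=\overline{\HH W}$ is a finitely generated projective generator of $\Mod\B$, and $\End(Y)$ is a nonzero quotient of $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Put $R=R_0\oplus R_1$, and take a triangle $R\xrightarrow{u}T^0\xrightarrow{v}T^1\xrightarrow{w}R[1]$ with $T^0,T^1\in\T$. Since $\E(\T,\T)=0$, the morphism $u$ is a left $\T$-approximation and $w$ is a right $\T$-approximation. Let $g\colon T^0\to T^1$. Since $wgu=0$, we have $gu=vg'$ for some $g'$, and $g'=au$ for some $a$. Then $(g-va)u=0$, so $g=va+bv$ for some $b$.

The functor $\Hom_{\T/[\X]}(W,-)\colon\T/[\X]\to\proj\Gamma$ is fully faithful. By Lemma \ref{local}, there is $c$ such that $1-cv\in[\X]$ or $1-vc\in[\X]$. In the first case $u=(1-cv)u\in[\X]$, and so $p\in[\X]$. In the second case $w=w(1-vc)\in[\X]$, and so $q\in[\X]$. Now use \eqref{pq}.

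(2) By the dual of Lemma \ref{ext}, $\Cok\B(Ld,-)=0$, so $Ld$ is a split monomorphism. Hence $Y\cong\Cok\B(-,Ld)$ is finitely generated projective. If $M\in\Mod\B$ and $\Hom(Y,M)=0$, then $M(d)$ is bijective. By Lemma \ref{basic}(3), $M\in\W_\T=0$. Thus $Y$ is a generator. Since $W\in\Z_\X\setminus\X$, we have $\B\neq0$ by Proposition \ref{crit}, so $Y\neq0$. The ring homomorphism $\End_\C(W)\to\End(Y)$ kills $[\X]$. It is surjective by Lemmas \ref{trace}(1) and \ref{basic}(1).
\end{proof}

\begin{thm}\label{one}
Let $\X$ be almost complete. Then {\rm(L)} or {\rm(R)} holds. The two-term $\R[1]$-rigid subcategories properly containing $\X$ are exactly $\M_\X$, if {\rm(L)} holds, and $\N_\X$, if {\rm(R)} holds. They are completions, and they are distinct when both exist. Hence $\X$ has two completions if it is $\R[1]$-functorially finite, and one otherwise.
\end{thm}

\begin{proof}
By Lemma \ref{side}(1) and duality, we may assume $\overline{\HH'W}=0$. By Lemma \ref{side}(2), $\Mod\B$ is equivalent to the module category of the local ring $\End(Y)$. So $\B$ embeds fully faithfully in $\proj\End(Y)$, and every nonzero finitely generated projective $\B$-module is a generator.

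Let $\Ss\neq0$ be a two-term presilting subcategory of $\Kb(\B)$. By Lemma \ref{local}, each $f\in\Ss$ is a split monomorphism or a split epimorphism. As $\Ss$ is closed under direct sums, $\Ss\subseteq\add\B$ or $\Ss\subseteq\add\B[1]$. Choose a non-invertible $f\in\Ss$. The cokernel or the kernel of $\B(-,f)$ is a nonzero finitely generated projective module $P$. For a $\B$-module $M$, the group $\Hom(P,M)$ is accordingly the kernel or the cokernel of $M(f)$. Since $P$ is a generator, $\W_\Ss=0$. So $\Ss$ is silting, hence maximal among two-term presilting subcategories. Therefore $\Ss=\add\B$ or $\Ss=\add\B[1]$.

These two subcategories are distinct, because $\B\neq0$. At least one of them is admissible, because $\Phi(\T)\neq0$. All assertions now follow from Theorem \ref{main} and Corollary \ref{convex}(3).
\end{proof}

In particular, each completion $\U$ equals $\add(\X\cup\{W'\})$ for any $W'\in\U\setminus\X$. In the Krull--Schmidt setting of \cite{LPZ} we can take $W'$ indecomposable, so $\U$ has the form required of a completion there.

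\section{Subcategories of finite corank}

In this section, $\C$ is Hom-finite over a field $k$ and Krull--Schmidt, and $\R$ is closed under summands. Then $\Kb(\R)$ is also Hom-finite and Krull--Schmidt. We use the following facts about silting subcategories $\U,\V$ of $\Kb(\R)$.
\begin{itemize}
\item[(S1)] The indecomposable objects of $\U$ form a basis of the Grothendieck group \cite[Theorem 2.27]{AI}.
\item[(S2)] The relation $\U\geq\V$ given by $\Hom(\U,\V[i])=0$ for all $i>0$ is a partial order. Moreover, $\V\subseteq\U*\U[1]$ if and only if $\U\geq\V\geq\U[1]$; see \cite[Section 2]{AI} and \cite{IJY}.
\item[(S3)] The two-term weak $\U[1]$-cluster tilting subcategories are the silting subcategories contained in $\U*\U[1]$ \cite[Theorem 5.4]{ZhZ}.
\end{itemize}
For $A,A'\in\U*\U[1]$, every morphism $A\to A'[1]$ factors through $\U[1]$, and $\Hom(A,A'[i])=0$ for $i\geq2$. So the order in (S2) agrees with ours.

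\begin{defn}
The subcategory $\X$ has \emph{corank $n$} if it has a completion with exactly $n$ isomorphism classes of indecomposable objects outside $\X$.
\end{defn}

For a completion $\T$, this condition says that exactly $2^n$ two-term $\R[1]$-rigid subcategories lie between $\X$ and $\T$. It is therefore preserved when we pass to $\Kb(\R)$ by applying Theorem \ref{main} to the zero subcategory. There, by (S1), $n$ is the rank of the Grothendieck group modulo the classes of objects of $\X$. So every completion gives the same number $n$.

Although some mutations may be missing, those needed to move towards another completion exist. For finite dimensional algebras, compare \cite[Theorem 2.35]{AIR}.

\begin{prop}\label{mut}
Let $\T=\add(\X\cup\{W_1,\dots,W_n\})$ be a completion, where the $W_j\notin\X$ are indecomposable and pairwise non-isomorphic. Put $\X_i=\add(\X\cup\{W_j\mid j\neq i\})$. If some completion $\T'$ of $\X$ satisfies $\T'\not\geq\T$, then some $\X_i$ has a completion strictly smaller than $\T$.
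\end{prop}

\begin{proof}
Choose $Z\in\T'$ with $\E(Z,\T)\neq0$, and a presentation $d\colon R_1\to R_0$ of $Z$. Put $W=\bigoplus_jW_j$. Since $\E(Z,\X)=0$, the finite dimensional $\End(W)$-module $\E(Z,W)$ is nonzero. By Nakayama's lemma, there is $i$ such that $\E(Z,W_i)$ is not spanned by the images of the $\E(Z,W_j)$ under morphisms $W_j\to W_i$ with $j\neq i$. Let $Y=\overline{\HH W_i}$, where the trace is taken with respect to $\X_i$. By Lemma \ref{basic} and right exactness, the choice of $i$ gives $e(d,Y)\neq0$.

In particular $Y\neq0$. Apply Lemma \ref{side} to the almost complete subcategory $\X_i$. It shows that $\Hom(Y,-)$ is an equivalence from $\W_{\X_i}$ to the category of modules over the finite dimensional local algebra $\End(Y)$. So $\W_{\X_i}$ has a unique simple object $S$, the module $Y$ has a finite filtration with factors $S$, and every nonzero object of $\W_{\X_i}$ has $S$ as a quotient. From $e(d,Y)\neq0$ we get $e(d,S)\neq0$. Hence $e(d,M)\neq0$ for every nonzero $M\in\W_{\X_i}$.

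By Hom-finiteness, $R_1$ has a left $\add\{W_j\mid j\neq i\}$-approximation $u$. Since $\E(Z,\X)=0$, it satisfies Lemma \ref{fg}(b) for $\X_i$. Thus $e(d,F_{\X_i})=0$, and so $F_{\X_i}=0$. By Corollary \ref{convex}(3), $\X_i$ has the least completion $\M_{\X_i}$, which corresponds to $\add\B_{\X_i}[1]$. As $Y\neq0$, Lemma \ref{ext} shows that $W_i\notin\M_{\X_i}$. Therefore $\M_{\X_i}<\T$.
\end{proof}

An interval of a poset means a subset $[x,y]$ with $x\leq y$. For a finite dimensional algebra $\Gamma$, we identify $\stt\Gamma$ with the poset of two-term silting subcategories of $\Kb(\proj\Gamma)$, by \cite[Theorem 3.2, Corollary 3.9]{AIR}.

\begin{thm}\label{finite}
Let $n\geq1$.
\begin{itemize}
\item[\rm(1)] If $\X$ has corank $n$, then a minimal element of $\Comp\X$ is least, and a maximal element is greatest.
\item[\rm(2)] If $\X$ has corank $n$, then each interval of $\Comp\X$ is isomorphic to an interval of $\stt\Gamma$ for a finite dimensional algebra $\Gamma$ with $n$ simple modules.
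\item[\rm(3)] For every such $\Gamma$, each interval of $\stt\Gamma$ is isomorphic to $\Comp\X$ for some $\X$ of corank $n$ in a Hom-finite Krull--Schmidt triangulated category.
\end{itemize}
Consequently, the finite posets of completions in corank $n$ are exactly the finite intervals of the posets $\stt\Gamma$, where $\Gamma$ has $n$ simple modules.
\end{thm}

\begin{proof}
(1) This follows from Proposition \ref{mut} and its dual.

(2) We may assume $\C=\Kb(\R)$. Let $\T'\leq\T$ be completions. Then
\[\R\geq\T\geq\T'\geq\R[1]\geq\T[1].\]
By (S2) and (S3), the interval $[\T',\T]$ of $\Comp\X$ consists of all silting subcategories between $\T'$ and $\T$ that contain $\X$. The same description holds if we take $\T$, instead of $\R$, as the fixed rigid subcategory. For this choice, each $X\in\X$ has the presentation $0\to X$. So the localization is $\T/[\X]\simeq\proj\Gamma$, where $\Gamma=\End(W_1\oplus\dots\oplus W_n)/[\X]$ in the notation of Proposition \ref{mut}. This algebra has $n$ simple modules. By Theorem \ref{main} and Corollary \ref{convex}(2), $\Phi$ maps $[\T',\T]$ isomorphically onto an interval of $\stt\Gamma$.

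(3) Let $S'\leq S$ be two-term silting complexes over $\Gamma$. Apply Theorem \ref{real} with $F=\HH S'$ and $G=\HH'S$. By Lemma \ref{basic}(2) and its dual, a complex $f$ is admissible if and only if $\Hom(f,S'[1])=0=\Hom(S,f[1])$. Hence $\Comp\X\cong[S',S]$. By Theorem \ref{main}, exactly $2^n$ two-term $\R[1]$-rigid subcategories lie between $\X$ and $\Psi(\add S)$, so $\X$ has corank $n$.

Finally, if $\Comp\X$ is finite, then it is itself an interval by (1).
\end{proof}

Recall that $\R$ is \emph{locally bounded} if each indecomposable object has nonzero morphisms to or from only finitely many indecomposable objects of $\R$, up to isomorphism. Call a module $M$ finite dimensional if $\sum_R\dim_kM(R)<\infty$, where $R$ runs through the indecomposables. Over a locally bounded category, the finitely generated, finitely presented and finite dimensional modules coincide, on either side.

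\begin{thm}\label{lb}
If $\R$ is locally bounded, then every $\X$ of finite corank is $\R[1]$-functorially finite. In particular, every $\X$ of corank one has exactly two completions.
\end{thm}

\begin{proof}
By Lemma \ref{fg} and duality, it suffices to show that $F_\X=0$. Let $\T=\add(\X\cup\{W\})$ be a completion, where $W$ need not be indecomposable. The module $Y=\overline{\HH W}$ is finite dimensional. Since $\Phi(\T)$ is admissible, Corollary \ref{convex}(1) and Lemma \ref{ext} give $F_\X\in\Gen Y$. So $F_\X$ is a module over $\B'=\B/\operatorname{ann}Y$.

Let $R_*$ be the sum of the finitely many indecomposables of $\R$ on which $Y$ is nonzero. The other indecomposables vanish in $\B'$, and $\Lambda=\End_{\B'}(R_*)$ acts faithfully on $Y(R_*)$. Hence $\Lambda$ is finite dimensional, and evaluation at $R_*$ is an equivalence $\Mod\B'\simeq\Mod\Lambda$.

Suppose that $F_\X\neq0$. Then it has a simple quotient $S$ in $\Mod\B'$, and $S$ is a finite dimensional $\R$-module. Write $D=\Hom_k(-,k)$. The left module $DS$ is finitely presented, say $DS=\Cok\R(c,-)$ for a morphism $c$ of $\R$. For every $M\in\Mod\R$,
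\[\Hom(M,S)\cong D(M\otimes_\R DS)\cong D\,e(c,M).\]
Since $S\in\W_\X$, we have $\Hom(\HH X,S)=0$, and thus $e(c,\HH X)=0$, for all $X\in\X$. As $e(c,-)$ commutes with products, $\Hom(\Pi,S)=0$. This contradicts the surjections $\Pi\to F_\X\to S$. The last assertion follows from Theorem \ref{one}.
\end{proof}

\section{Examples}

All categories below are linear over a field $k$, and arrows denote morphisms of $\R$.

\begin{exm}
Apply Theorem \ref{real} to $\PP=\proj k$, with indecomposable object $c$. For $F=G=k$, the category $\R$ is given by arrows $b_i\to c\to a_j$ $(i,j\in\mathbb N)$ with all composites zero, and $\X=\add\{a_i,b_i[1]\mid i\in\mathbb N\}$. No nonzero complex is admissible. So $\X$ is a maximal two-term $\R[1]$-rigid subcategory with no completion.

If we delete the arrows $b_i\to c$, then $G=0$, and $\add(\X\cup\{c\})$ is the only completion. If we delete the arrows $c\to a_j$ instead, then $\add(\X\cup\{c[1]\})$ is the only completion. If we delete both families, both completions exist. So every case of Theorem \ref{one} occurs in a Hom-finite category, and local boundedness cannot be dropped from Theorem \ref{lb}.
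\end{exm}

\begin{exm}
The preprojective tilting modules over the Kronecker algebra $\Gamma$ form a chain $T_1>T_2>\cdots$, and $[T_m,T_1]=\{T_1,\dots,T_m\}$ in $\stt\Gamma$. By Theorem \ref{finite}(3), for every $m\geq1$ there is a subcategory of corank two with exactly $m$ completions.
\end{exm}

\begin{exm}
Let $\R$ be the additive hull of the path category with arrows $\alpha_i\colon y_i\to a$ and $\beta_i\colon y_i\to b$ for $i\in\mathbb N$. In $\C=\Kb(\R)$, let $\X$ be the additive closure of the complexes $\alpha_i$. Lemma \ref{basic}(2) shows that $\T=\add(\X\cup\{a,b[1]\})$ is two-term $\R[1]$-rigid. A module in $\W_\T$ vanishes on $a$ and $b$ and inverts each $\alpha_i$, so it is zero. Hence $\X$ has corank two. However, $\B(a,b)$ has the infinite basis $\{\beta_i\alpha_i^{-1}\mid i\in\mathbb N\}$. So $\B$ need not be Hom-finite, even when $\C$ is Hom-finite and $\X$ has finite corank. This is why the proof of Theorem \ref{finite}(2) changes the fixed rigid subcategory.
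\end{exm}

\begin{exm}
Let $Q$ be a Dynkin quiver. Every rigid subcategory $\R$ of $\mathrm D^b(kQ)$ that is closed under summands is locally bounded. By Theorem \ref{lb}, every two-term weak $\R[1]$-cluster tilting subcategory can be mutated at each of its indecomposable objects, in exactly one way. This covers \cite[Example 7.2]{LPZ}, with no approximation to check.
\end{exm}

\begin{thebibliography}{BMRRT}

\bibitem[AI]{AI} T. Aihara, O. Iyama. Silting mutation in triangulated categories. J. Lond. Math. Soc. (2) 85 (2012), 633--668.

\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten. $\tau$-tilting theory. Compos. Math. 150 (2014), 415--452.

\bibitem[AMV]{AMV} L. Angeleri H\"ugel, F. Marks, J. Vit\'oria. Silting modules and ring epimorphisms. Adv. Math. 303 (2016), 1044--1076.

\bibitem[B]{B} E. D. B{\o}rve. Silting reduction and picture categories of 0-Auslander extriangulated categories. arXiv:2405.00593.

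\bibitem[BMRRT]{BMRRT} A. B. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov. Tilting theory and cluster combinatorics. Adv. Math. 204 (2006), 572--618.

\bibitem[FHY]{FHY} J. Fei, M. Haerizadeh, T. Yurikusa. Finite determinacy for two-term complexes over completed basic algebras. arXiv:2612.06818.

\bibitem[GNP]{GNP} M. Gorsky, H. Nakaoka, Y. Palu. Hereditary extriangulated categories: silting objects, mutation, negative extensions. arXiv:2303.07134.

\bibitem[HU]{HU} D. Happel, L. Unger. Almost complete tilting modules. Proc. Amer. Math. Soc. 107 (1989), 603--610.

\bibitem[IJY]{IJY} O. Iyama, P. J{\o}rgensen, D. Yang. Intermediate co-$t$-structures, two-term silting objects, $\tau$-tilting modules, and torsion classes. Algebra Number Theory 8 (2014), 2413--2431.

\bibitem[IYa]{IYa} O. Iyama, D. Yang. Silting reduction and Calabi--Yau reduction of triangulated categories. Trans. Amer. Math. Soc. 370 (2018), 7861--7898.

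\bibitem[IYo]{IYo} O. Iyama, Y. Yoshino. Mutation in triangulated categories and rigid Cohen--Macaulay modules. Invent. Math. 172 (2008), 117--168.

\bibitem[J]{J} G. Jasso. Reduction of $\tau$-tilting modules and torsion pairs. Int. Math. Res. Not. IMRN (2015), no. 16, 7190--7237.

\bibitem[K]{K} Y. Kimura. Tilting and silting theory of noetherian algebras. Int. Math. Res. Not. IMRN (2024); arXiv:2006.01677.

\bibitem[KLT]{KLT} M. Kaipel, D. Labardini-Fragoso, H. U. Terland. On silting theory for complete path algebras. arXiv:2611.03890.

\bibitem[L]{L} H. Lenzing. Endlich pr\"asentierbare Moduln. Arch. Math. (Basel) 20 (1969), 262--266.

\bibitem[LPZ]{LPZ} Y. Liu, J. Pan, P. Zhou. Relative cluster tilting theory and $\tau$-tilting theory. arXiv:2405.01152.

\bibitem[PZ]{PZ} J. Pan, B. Zhu. Silting interval reduction and 0-Auslander extriangulated categories. arXiv:2401.13513.

\bibitem[S]{S} A. H. Schofield. Representations of rings over skew fields. London Math. Soc. Lecture Note Ser. 92, Cambridge University Press, 1985.

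\bibitem[Y]{Y} D. Yang. From objects finitely presented by a rigid object in a triangulated category to 2-term complexes. arXiv:2509.08246.

\bibitem[YZ]{YZ} W. Yang, B. Zhu. Relative cluster tilting objects in triangulated categories. Trans. Amer. Math. Soc. 371 (2019), 387--412.

\bibitem[YZZ]{YZZ} W. Yang, P. Zhou, B. Zhu. Triangulated categories with cluster tilting subcategories. Pacific J. Math. 301 (2019), 703--740.

\bibitem[ZhZ]{ZhZ} P. Zhou, B. Zhu. Two-term relative cluster tilting subcategories, $\tau$-tilting modules and silting subcategories. J. Pure Appl. Algebra 224 (2020), 106365.

\end{thebibliography}
\end{document}
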